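\documentclass[prb,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{First order deconstruction in the extended BCSOS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the BCSOS model of Bastiaansen and Knops, with Boltzmann weights $W$ and $K$ for first and second neighbors on a sublattice, loses its 2$\times$2 reconstruction in a first order transition whenever $W$ is large enough. The transition lies at $\ln K=-\kappa_c/W+O(W^{-4/3}\ln W)$, with an explicit constant $\kappa_c\approx0.5977$. We obtain the free energy to order $1/W$ for all $K\le1$, and the limiting jumps of the energy and of the order parameters. This answers a question left open by transfer matrix calculations, and excludes Ising as well as tri-critical Ising behavior on this part of the phase boundary.
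\end{abstract}
\maketitle

\section{Introduction and motivation}

A reconstructed crystal surface can disorder in two ways: it can lose its reconstruction, and it can roughen. If deconstruction comes first, the surface passes through the disordered flat (DOF) phase of Rommelse and Den Nijs~\cite{RdN}. The two may also happen together~\cite{dN}, and the nature of the joint transition has long been disputed.

Bastiaansen and Knops (BK) studied this problem in a BCSOS model for (100) surfaces with two Boltzmann weights, $W$ and $K$~\cite{BK}. In their numerical phase diagram a deconstruction line Q-S meets a Kosterlitz-Thouless (KT) line at a point S, and continues to larger $W$ as a single line S-U. They measured non-Ising exponents on both parts, and conjectured that tri-critical Ising behavior is involved. They could follow the thermal exponent only up to $W=1.75$, and left open whether the transition turns first order further along S-U.

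Later evidence on the joint transition comes from numerical work on related models. In the staggered six vertex model, Carlon, Mazzeo and Van Beijeren found two lines that approach without merging~\cite{CMB}, whereas Davidson and Den Nijs found that they merge~\cite{DdN}. For the coupled $XY$-Ising model, the simulations of Hasenbusch, Pelissetto and Vicari show separate Ising and KT transitions in one range of parameters and a single first order transition in another~\cite{HPV}. Rigorous knowledge of the BK model centers on the line $K=1$, which was solved by Lieb~\cite{Lieb}. There, convergence to the Gaussian free field has recently been proved for a range of $W$~\cite{DKLM} and announced for all $W\ge\frac12$~\cite{OAI}. We know of no proof of the order of the deconstruction transition at any $W$.

Here we give such a proof for all large $W$, and locate the transition. The key observation is that for large $W$ an arrow keeps its direction over distances of order $W$. Each line of arrows then interacts weakly with many perpendicular lines. We show that the horizontal and the vertical lines become two Ising chains in a self-consistent transverse field.

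Several ingredients are borrowed. The variational problem that we reach is that of the Dicke-Ising chain of quantum optics, whose first order transition is known~\cite{Dicke,LHS}. A self-consistent decoupling of an ice model into chains was used as an approximation by Powell~\cite{Powell}. Our coarse graining follows the idea of Lebowitz and Penrose~\cite{LP}. The use of reflection positivity to prove first order transitions goes back to Koteck\'y and Shlosman~\cite{KS}, and its use near a mean field limit to Biskup, Chayes and Crawford~\cite{BCC}. What is new is the reduction of this short range surface model to the chain, and the proof that the discontinuity survives at finite $W$.

Section~\ref{model} defines the model and Sec.~\ref{diagram} states the theorem. Section~\ref{blocks} derives bounds on the partition function, from which the theorem is proved in Sec.~\ref{results}. Section~\ref{discussion} returns to the conjecture of BK.

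\section{Description of the model}
\label{model}

The integer heights $h(x,y)$ differ by $\pm1$ on neighboring sites of the square lattice. A pair of unequal heights has weight $W$ if its sites are opposite corners of a plaquette, and weight $K\le1$ if they are two spacings apart along an axis. We write
\begin{equation}
\eps=1/W,\qquad K=e^{-\kappa\eps},\qquad \kappa\ge0 .
\end{equation}
The arrows of the six vertex model are the increments $s(x,y)=h(x,y+1)-h(x,y)$ and $t(x,y)=h(x+1,y)-h(x,y)$. The ice rule reads
\begin{equation}
s(x+1,y)-s(x,y)=t(x,y+1)-t(x,y)=:2c(x,y).
\label{ice}
\end{equation}
We call the plaquette with lower left corner $(x,y)$ \emph{flat}, of sign $c$, if $c=\pm1$. These are the vertices 5 and 6. Every other plaquette carries one factor $W$. So $s$ is constant along a row and $t$ along a column, except that both flip at a flat plaquette.

Introduce the Ising spins
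\begin{equation}
\sigma(x,y)=(-1)^ys(x,y),\qquad \tau(x,y)=(-1)^xt(x,y).
\end{equation}
A \emph{wall} is a pair $\sigma(x,y-1)\ne\sigma(x,y)$ or $\tau(x-1,y)\ne\tau(x,y)$. The walls are exactly the pairs of heights that carry a factor $K$. The four 2$\times$2 reconstructed ground states are those with $\sigma$ and $\tau$ constant. On a plaquette that is not flat, the product $\sigma\tau$ tells which sublattice has the unequal heights. It therefore measures the sublattice order that survives in the DOF phase of BK.

We take periodic arrows on an $N\times N$ torus, with $N\to\infty$ through the factorials. If $F$ counts the flat plaquettes and $B$ the walls, the partition function is $W^{N^2}Z_N$, where
\begin{equation}
Z_N=\sum\eps^FK^B\ge1 .
\end{equation}
The free energy per site is $f=-\ln W-p_W(\kappa)/W$, with
\begin{equation}
p_W(\kappa)=W\lim_{N\to\infty}N^{-2}\ln Z_N .
\end{equation}
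To see that the limit exists, let $Z'_n$ be the sum over an $n\times n$ square, counting only the walls centered in its interior. Cutting the torus gives $Z_N^{n^2/N^2}\le Z'_n$. Gluing mirror images of squares with the most favorable boundary arrows gives $Z_N^{n^2/N^2}\ge(K/2)^{4n}Z'_n$. The function $p_W$ is convex, nonincreasing and nonnegative.

A \emph{state} is any limit point of the torus measures $P_N$. It is a translation invariant Gibbs measure for the arrows. Its \emph{wall fraction} is the limit of $\langle B\rangle/2N^2$, and its \emph{flat fraction} is that of $\langle F\rangle/N^2$. For $\phi=\sigma,\tau,\sigma\tau$ we define the order parameter
\begin{equation}
M_\phi=\limsup_{n\to\infty}\Big\langle\Big|n^{-2}\sum_{0\le x,y<n}\phi(x,y)\Big|\Big\rangle .
\end{equation}

\section{The phase diagram}
\label{diagram}

The answer is expressed through the periodic Ising chain
\begin{equation}
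H=\sum_{y=1}^N\Big[-\frac\kappa2\,(1-S^z_yS^z_{y+1})+\lambda S^z_y+\Gamma S^x_y\Big],
\label{chain}
\end{equation}
where $S^x,S^z$ are Pauli matrices. Let $E_N$ be its largest eigenvalue and $e(\kappa,\Gamma,\lambda)=\lim E_N/N$, a continuous convex function. At $\lambda=0$ it is~\cite{Pfeuty}
\begin{equation}
e(\kappa,\Gamma,0)=-\frac\kappa2+\frac1\pi\int_0^\pi\Big|\frac\kappa2+\Gamma e^{i\theta}\Big|\,d\theta .
\label{pfeuty}
\end{equation}
Define
\begin{gather}
G(\kappa,\Gamma)=e(\kappa,\Gamma,0)-\Gamma^2,\qquad p(\kappa)=2\max_{\Gamma\ge0}G(\kappa,\Gamma),\label{p}\\
\Phi(u)=\frac1\pi\int_0^\pi|1+\sqrt u\,e^{i\theta}|\,d\theta,\qquad
\kappa_c=2\max_{u>0}\frac{\Phi(u)-1}{u}.\label{kc}
\end{gather}
For $\kappa\le\kappa_c$, Lemma~\ref{mf} below shows that $G$ has exactly one positive maximizer $\Gamma(\kappa)$. Put
\begin{equation}
\rho(\kappa)=2\Gamma(\kappa)^2,\qquad b(\kappa)=-\partial_\kappa e(\kappa,\Gamma,0)\big|_{\Gamma=\Gamma(\kappa)} .
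\end{equation}
We continue $\Gamma(\kappa)$, $\rho(\kappa)$ and $b(\kappa)$ as constants beyond $\kappa_c$, and write $\rho_c=\rho(\kappa_c)$, $b_c=b(\kappa_c)$. Their values are
\begin{equation}
\kappa_c\approx0.5977,\qquad \rho_c\approx0.377,\qquad b_c\approx0.315 .
\label{numbers}
\end{equation}

Throughout, $\omega=W^{-1/3}\ln W$ and $C$ denotes absolute constants. Terms $o(1)$ vanish as $W\to\infty$, uniformly in $\kappa$, in the state and in the sites involved.

\begin{theorem}
For every sufficiently large $W$ there is a $\kappa_W$ such that the following holds.

(a) $|p_W(\kappa)-p(\kappa)|\le C\omega$ for all $\kappa\ge0$.

(b) $|\kappa_W-\kappa_c|\le C\omega$, and the derivative of $p_W$ jumps at $\kappa_W$ by $2b_c+o(1)$.

(c) For $\kappa>\kappa_W$ every state is reconstructed: $\langle\sigma_u\sigma_v\rangle$ and $\langle\tau_u\tau_v\rangle$ are at least $1-o(1)$ for all sites $u,v$. The wall fraction is $o(1)$ and the flat fraction is $o(1)/W$.

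(d) For $0\le\kappa<\kappa_W$ every state has $M_\sigma,M_\tau,M_{\sigma\tau}=o(1)$. The wall fraction is $b(\kappa)+o(1)$ and the flat fraction is $[\rho(\kappa)+o(1)]/W$.

(e) At $\kappa=\kappa_W$ there are two translation invariant Gibbs measures, one with the properties in (c) and one with those in (d).
\end{theorem}

So the reconstructed phase ends at $K=e^{-\kappa_W/W}$, where all three order parameters drop from nearly one to nearly zero. The latent heat per site is $[\rho_c+o(1)]\,k_BT\,W^{-1}\ln W$. As a check, $p(0)=\frac12$ gives $f\simeq-\ln W-1/(2W)$ at $K=1$, which agrees with Lieb's solution.

\section{Blocks and their free energies}
\label{blocks}

\subsection{The Ising chain}

\begin{lemma}\label{mf}
We have $\frac12<\kappa_c<1$. The maximizers of $G(\kappa,\cdot)$ are a single point $\Gamma(\kappa)\in(\kappa/2,1]$ for $\kappa<\kappa_c$, two points $0$ and $\Gamma(\kappa_c)>\kappa_c/2$ for $\kappa=\kappa_c$, and only $0$ for $\kappa>\kappa_c$. The functions $\Gamma(\kappa)$ and $b(\kappa)$ are continuous. Moreover $p=0$ for $\kappa\ge\kappa_c$, while $-p'=2b\ge2b_c>0$ for $\kappa<\kappa_c$.
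\end{lemma}

\emph{Proof.} We have $G\le\Gamma-\Gamma^2$, with equality at $\kappa=0$. This settles $\kappa=0$ and confines all maximizers to $[0,1]$. For $\kappa>0$ put $J=\kappa/2$ and $u=\Gamma^2/J^2$, so that
\[
G=J\,[\Phi(u)-1-Ju].
\]
The function $\Phi$ is continuously differentiable. With $a_j=\binom{1/2}{j}^2$, Parseval's identity gives $\Phi(u)=\sum_{j\ge0}a_ju^j$ for $u\le1$, and $\Phi(u)=\sqrt u\,\Phi(1/u)$ for $u\ge1$. Hence $\Phi''>0$ for $u<1$, and for $u>1$
\[
u^{3/2}\Phi''(u)=-\tfrac14+\sum_{j\ge1}(j^2-\tfrac14)\,a_ju^{-j}.
\]
Since $a_j\sim1/(4\pi j^3)$, the right side decreases strictly from $+\infty$ to $-\frac14$. So $\Phi$ is strictly convex up to some $u_0>1$ and strictly concave beyond. Apart from $u=0$, the function $G$ therefore has at most one maximizer, and it lies in $[u_0,\infty)$.

The ratio $(\Phi(u)-1)/u$ tends to $\frac14$ at $0$ and to $0$ at infinity. It equals $4/\pi-1>\frac14$ at $u=1$, and is below $\frac12$ because $\Phi(u)<\sqrt{1+u}$. So its maximum is attained and $\frac12<\kappa_c<1$. The three cases follow because $G>0$ somewhere exactly when $\kappa<\kappa_c$.

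Uniqueness gives continuity and $p'=-2b$. Convexity of $p$ gives $b\ge b_c$. Finally, $e$ is homogeneous of degree one and $\partial_\Gamma e=2\Gamma$ at the maximizer, so that $G=\Gamma^2-\kappa b$ there. Thus $b_c=\Gamma(\kappa_c)^2/\kappa_c>0$. $\square$

The maximum in Eq.~(\ref{kc}) is at the root $g=\sqrt u\approx1.4525$ of $\sum_{j\ge0}(2j+1)a_jg^{1-2j}=2$, which gives Eq.~(\ref{numbers}). The Dicke-Ising threshold $0.91465$ of Ref.~\onlinecite{LHS} is the number $(2\kappa_c)^{-1/2}$.

We need two more facts. First, for $\Gamma>\kappa/2\ge0$ the infinite chain $-H$ at $\lambda=0$ has a unique ground state~\cite{AM}. That state is invariant under spin flip, and is the limit of the ground states as $\lambda\to0$ from either side. Hence
\begin{equation}
\partial_\lambda e(\kappa,\Gamma,0)=0\qquad(\Gamma>\kappa/2).
\label{para}
\end{equation}

Second, write $H=D+Q$ with $D$ diagonal and $Q=\Gamma\sum S^x_y$. For bounded parameters and $0<a\le1$,
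\begin{equation}
e^{anE_N}\le\Tr\,(e^{aD}e^{aQ})^n\le2^Ne^{n(aE_N+Ca^2N)} .
\label{trotter}
\end{equation}
The lower bound follows from Segal's inequality $\|e^{aH}\|\le\|e^{aD/2}e^{aQ}e^{aD/2}\|$~\cite{RS}. For the upper bound, $U(a)=e^{aD}e^{aQ}$ satisfies $U'=(H+V)U$ with $V=e^{aD}Qe^{-aD}-Q$. Each $S^x_y$ fails to commute with only three terms of $D$, so $\|V\|\le CaN$. Therefore $\|U(a)\|\le\exp(aE_N+Ca^2N)$.

\subsection{Reflection positivity}

Reflect the heights in a horizontal or vertical lattice line. This carries $\sigma$ and $\tau$ along without change of sign, and reverses the sign of $c$. The two halves of the torus share the arrows on the reflection lines. They are otherwise coupled only by wall factors $\frac12(1+K)+\frac12(1-K)\phi\phi'$, where $\phi$ and $\phi'$ are mirror image spins. Since $K\le1$, the measure $P_N$ is reflection positive.

We can therefore use the chessboard estimate~\cite{FILS,Biskup}. Tile the torus with congruent rectangles, an even number in each direction, and let $\mathcal N$ be their total number. For an event $E$ that depends on the arrows in one closed rectangle, let $E_i$ be its image in rectangle $i$ under successive reflections in the sides. We call $\bigcap_iE_i$ the \emph{disseminated} event, and put $w(E)=P_N(\bigcap_iE_i)^{1/\mathcal N}$. Then for any set $I$ of rectangles and any events $E^{(i)}$,
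\begin{equation}
P_N\Big(\bigcap_{i\in I}E^{(i)}_i\Big)\le\prod_{i\in I}w(E^{(i)}),\qquad w(E\cup E')\le w(E)+w(E').
\label{chess}
\end{equation}

A \emph{block} is a square of side $\ell=\lceil W^{2/3}\rceil$ in the tiling by the lines $x,y\in\ell\mathbb Z$. This choice makes both $\eps\ell$ and $(\ln\ell)/\eps\ell^2$ of order at most $\omega$.

We will count walls on a sparse set of lines only. For $j=\ell$ or $2\ell$, let $B_j$ be the number of $\sigma$-walls on the lines $x\in j\mathbb Z$ plus the number of $\tau$-walls on the lines $y\in j\mathbb Z$. A flat plaquette changes the number of walls by at most two between consecutive lines, in each of the two directions. Hence
\begin{equation}
|B-jB_j|\le4jF .
\label{sparse}
\end{equation}

\subsection{Lower bound}

\begin{lemma}\label{lower}
For $0\le\kappa\le1$ and large $W$, we have $p_W(\kappa)\ge p(\kappa)-C\omega$.
\end{lemma}

\emph{Proof.} Since $p_W\ge0$, we may assume $\kappa<\kappa_c$. Put $\Gamma=\Gamma(\kappa)$ and $z=\eps\ell\Gamma$. Consider an auxiliary Ising model of the spins $\sigma(i\ell,y)$, with weight $K^\ell$ for each wall and weight $z$ for each pair $\sigma(i\ell,y)\ne\sigma(i\ell+\ell,y)$. Entry by entry, $1+zS^x\ge e^{zS^x}/\cosh z$. By Eq.~(\ref{trotter}) with $\lambda=0$, its partition function obeys
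\[
Y\ge(\cosh z)^{-N^2/\ell}\,e^{\eps NE_N}\ge\exp\big[\eps N^2(E_N/N-C\omega)\big].
\]

For a block, let $n^+$ and $n^-$ be the numbers of rows in which $s=(-1)^y\sigma$ rises or falls from the left side to the right side. The auxiliary model is also reflection positive in the sides of the blocks, and each reflection interchanges $n^+$ and $n^-$. By the second inequality in Eq.~(\ref{chess}), some pair $(n^+,n^-)$ has $w\ge(\ell+1)^{-2}$. Thus the configurations in which the blocks carry $(n^+,n^-)$ and $(n^-,n^+)$ in a checkerboard pattern have total weight at least $Y(\ell+1)^{-2N^2/\ell^2}$.

Take one such configuration for $\sigma$. Take a second one, transposed, for $\tau$ on the lines $y\in\ell\mathbb Z$. The checkerboard is invariant under transposition, so each block has as many rising columns as rising rows, and likewise for falling ones. Match rising rows with rising columns and falling rows with falling columns, and put a flat plaquette at each matched crossing. Each of the $n^+!\,n^-!$ matchings of a block gives a different solution of Eq.~(\ref{ice}).

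Let $\eps'=\eps e^{-4\kappa\eps\ell}$. By Eq.~(\ref{sparse}), the resulting surface has weight at least $(\eps')^FK^{\ell B_\ell}$. The product of its two auxiliary weights is $z^{2F}K^{\ell B_\ell}$. Therefore
\[
Z_N\ge Y^2\Big[(\ell+1)^{-4}\,n^+!\,n^-!\,(\eps'/z^2)^{n^++n^-}\Big]^{N^2/\ell^2}.
\]
Now use $n!\,\xi^{-n}\ge e^{-\xi}$, which holds for every $n$, with $\xi=z^2/\eps'=\eps\ell^2(\Gamma^2+O(\omega))$. This gives $p_W\ge2e(\kappa,\Gamma,0)-2\Gamma^2-C\omega$. $\square$

\subsection{Upper bound}

Put $L=2\ell$, and call the lines $x\in L\mathbb Z$ and $y\in L\mathbb Z$ \emph{marked}. Each block has one marked vertical side and one marked horizontal side. The \emph{data} $d$ of the block $[0,\ell]^2$ are:
\begin{itemize}
\item its numbers $n^\pm$ of flat plaquettes of either sign;
\item the number $b_1\ell$ of walls among the $\ell$ spins $\sigma$ on its marked vertical side, and the mean $m_1$ of these spins;
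\item the same quantities $b_2,m_2$ for $\tau$ on its marked horizontal side.
\end{itemize}
The data of the other blocks are defined by reflection. They take at most $C\ell^8$ values. We write
\begin{equation}
n=n^++n^-=2\eps\ell^2\Gamma^2,
\label{defGamma}
\end{equation}
which defines the field $\Gamma\ge0$ of the block. Let $Z_N(d)$ be the part of $Z_N$ that comes from the disseminated event with data $d$. Define the continuous function
\begin{equation}
A(\kappa,\Gamma,b,m)=\min_{|v|,|\lambda|\le1}\big[e(\kappa+v,\Gamma,\lambda)+vb-\lambda m\big]-\Gamma^2 .
\label{A}
\end{equation}
The choice $v=\lambda=0$ shows that $A\le G(\kappa,\Gamma)$.

\begin{lemma}\label{upper}
For $0\le\kappa\le1$, large $W$ and $\Gamma\le2$,
\[
\limsup_{N\to\infty}\frac{\ln Z_N(d)}{\eps N^2}\le A(\kappa,\Gamma,b_1,m_1)+A(\kappa,\Gamma,b_2,m_2)+C\omega .
\]
For $\Gamma>2$ the left side is at most $-1$.
\end{lemma}

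\emph{Proof.} The marked lines cut the torus into $L\times L$ squares of four blocks each. Reflections reverse $c$, so in the disseminated event every square has exactly $k=2n=\eps L^2\Gamma^2$ flat plaquettes of each sign. By Eq.~(\ref{sparse}), a configuration has weight at most $(\eps e^{4\eps L})^FK^{LB_L}$.

Fix the spins on the marked lines, and count the ways to fill one square. The signs of the flat plaquettes alternate along a row. If the row has $r$ of them, the spins at its ends fix the parity of $r$, and fix which sign occurs $\lceil r/2\rceil$ times and which $\lfloor r/2\rfloor$ times. The same holds for columns.

The number of 0-1 matrices with total $k$, row sums $r_y$ and column sums $r'_x$ is at most $k!/\prod r_y!\prod r'_x!$. Indeed, give row $y$ a set of $r_y$ labels and column $x$ a set of $r'_x$ labels. Each matrix then accounts for $\prod r_y!\prod r'_x!$ of the $k!$ pairings of row labels with column labels. Apply this to each sign separately. With $q_r=1/(\lfloor r/2\rfloor!\,\lceil r/2\rceil!)$, the number of fillings is at most
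\[
(k!)^2\sum_{r,r'}\prod_yq_{r_y}\prod_xq_{r'_x},
\]
where the $r_y$ and $r'_x$ have the prescribed parities and $\sum r_y=\sum r'_x=2k$.

Let $z=\sqrt{\eps k}=\eps L\Gamma$, with $0^0=1$. Insert the factor $z^{\sum r_y+\sum r'_x-4k}=1$ and drop the two constraints on the totals. The sums now factorize, and
\[
\sum_{r\ \mathrm{even}}q_rz^r\le e^{z^2},\qquad\sum_{r\ \mathrm{odd}}q_rz^r\le z\,e^{z^2}.
\]
We conclude that $Z_N(d)\le T^{N^2/L^2}Y_1Y_2$. Here $Y_1$ is the sum over the spins $\sigma$ on the marked lines, restricted by the data $b_1,m_1$, with weight $K^L$ per wall and $z$ per unequal pair in a row. The sum $Y_2$ is the analogue for $\tau$. The factor per square is
\[
T=(k!)^2(\eps e^{4\eps L})^{2k}z^{-4k}e^{2Lz^2}\le C(k+1)\,e^{-2k+10\eps Lk},
\]
by Stirling's formula.

If $\Gamma>2$, use $Y_i\le2^N(1+z)^{N^2/L}$. The left side in the lemma is then at most $2\Gamma-(2-C\omega)\Gamma^2+C\omega\le-1$.

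If $\Gamma\le2$, note that each marked vertical line has $(b_1+O(1/\ell))N$ walls and total spin $m_1N$. We may therefore replace $\kappa$ by $\kappa+v$ and add a field $\lambda$, at the price of a known factor, and then drop the restriction. Since $1+zS^x\le e^{zS^x}$ entry by entry,
\[
Y_1\le e^{\eps N^2(vb_1-\lambda m_1+1/\ell)}\,\Tr\,(e^{\eps LD}e^{\eps LQ})^{N/L},
\]
with $D$ taken at $(\kappa+v,\lambda)$. Apply Eq.~(\ref{trotter}) and minimize over $v$ and $\lambda$. Treat $Y_2$ in the same way. The factors $T$ contribute $-2\Gamma^2+O(\omega)$. $\square$

\section{Results}
\label{results}

\subsection{The free energy}

Equation~(\ref{chess}) gives $1\le\sum_dw(d)$, that is,
\[
Z_N^{\ell^2/N^2}\le C\ell^8\max_dZ_N(d)^{\ell^2/N^2}.
\]
By Lemma~\ref{upper} and $A\le G$, we get $p_W\le p+C\omega$ on $[0,1]$. Lemma~\ref{lower} gives the converse. For $\kappa>1$ we have $p(\kappa)=0$ and $0\le p_W(\kappa)\le p_W(1)\le C\omega$. This proves (a).

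Let $\kappa_W$ be the infimum of the $\kappa\ge0$ at which the right derivative of $p_W$ is at least $-b_c$. Between $\kappa_W$ and $\kappa_c$ the slopes of $p_W$ and $p$ differ by at least $b_c$, always in the same direction. If $\kappa_W>\kappa_c$, one is below $-b_c$ and the other is zero. If $\kappa_W<\kappa_c$, one is at least $-b_c$ and the other is at most $-2b_c$. With (a), this gives $|\kappa_W-\kappa_c|\le C\omega$.

\subsection{The first order line}
\label{line}

Part (a) alone does not imply a singularity at finite $W$. We now show that intermediate wall fractions are forbidden.

Fix a small $\delta<b_c/10$, and let $W$ be large depending on $\delta$. Call a block
\begin{itemize}
\item \emph{ordered} if $\Gamma,b_1,b_2\le\delta$;
\item \emph{disordered} if $|\Gamma-\Gamma(\kappa)|$, $|b_i-b(\kappa)|$ and $|m_i|$ are at most $\delta$, for $i=1,2$;
\item \emph{bad} otherwise.
\end{itemize}

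\begin{lemma}\label{bad}
There is a $\gamma>0$, depending only on $\delta$, such that $w(\mathrm{bad})\le\beta:=\exp(-\gamma W^{1/3})$ for all $\kappa\ge0$, all large $W$ and all large $N$.
\end{lemma}

\emph{Proof.} Let $\kappa\le1$ and $\Gamma\le2$. The continuous function
\[
A(\kappa,\Gamma,b_1,m_1)+A(\kappa,\Gamma,b_2,m_2)-p(\kappa)
\]
is nonpositive. It vanishes only if $\Gamma$ maximizes $G$ and both minima in Eq.~(\ref{A}) are attained at $v=\lambda=0$. By Lemma~\ref{mf} there are two possibilities.

The first is $\Gamma=0$ and $\kappa\ge\kappa_c$. Then $e(\kappa+v,0,0)=0$ for small $v$, which forces $b_i=0$. The second is $\Gamma=\Gamma(\kappa)$ and $\kappa\le\kappa_c$. Then stationarity in $v$ gives $b_i=b(\kappa)$, and stationarity in $\lambda$ gives $m_i=0$ by Eq.~(\ref{para}).

Neither possibility lies in the closure of the set of bad parameters. By compactness, the function is bounded on that set by a negative constant. Lemmas~\ref{lower} and~\ref{upper} then bound $w(d)$ by $\exp(-2\gamma\eps\ell^2)$ for every bad $d$, including those with $\Gamma>2$. Summing over the $C\ell^8$ values of $d$ gives the claim.

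For $\kappa>1$ the bad data are the same as at $\kappa=1$. The bound carries over because $Z_N(d)$ decreases with $\kappa$, $Z_N\ge1$ and $p(1)=0$. $\square$

A block that is not bad has $n\le8\eps\ell^2=o(\ell)$. On every vertical line through it, $\sigma$ agrees with the marked side except in at most $n$ rows. The same holds for $\tau$ on horizontal lines. This has three consequences.
\begin{enumerate}
\item[(i)] The fraction of walls in the block is $\frac12(b_1+b_2)+o(1)$.
\item[(ii)] The block averages of $\sigma$, $\tau$ and $\sigma\tau$ are $m_1$, $m_2$ and $m_1m_2$, up to $o(1)$.
\item[(iii)] An ordered and a disordered block cannot share a side, because their wall counts on that side would disagree.
\end{enumerate}

By (iii), an ordered and a disordered block are separated by a set of bad blocks, connected through sides or corners. This set surrounds one of the two blocks or winds around the torus. There are at most $C^j$ such sets of size $j$, and each is entirely bad with probability at most $\beta^j$. So for any two given blocks, the probability that one is ordered and the other disordered is at most $C\beta$.

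Let $\nu_o$ and $\nu_d$ be the fractions of ordered and disordered blocks on the torus. We have shown that $\langle1-\nu_o-\nu_d\rangle\le\beta$ and $\langle\nu_o\nu_d\rangle\le C\beta$. By Markov's inequality, with probability at least $1-C\sqrt\beta$ one of $\nu_o$ and $\nu_d$ exceeds $1-C\sqrt\beta$. By (i), the first case implies $B/2N^2\le2\delta$, and the second implies $B/2N^2\ge b_c-2\delta$.

Convexity decides between the two cases. Let $\kappa>\kappa_W$. For small $v>0$ we have $p_W(\kappa-v)-p_W(\kappa)\le b_cv$. The exponential Chebyshev inequality then gives
\[
P_N\big(B/2N^2\ge0.6\,b_c\big)\le e^{-1.2\,b_cv\eps N^2}\,\frac{Z_N(\kappa-v)}{Z_N(\kappa)}\longrightarrow0 .
\]
For $\kappa<\kappa_W$, comparison with $\kappa+v$ shows in the same way that $P_N(B/2N^2\le0.4\,b_c)\to0$. All blocks are equivalent under reflections. Hence, in every state and for every block,
\begin{equation}
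\begin{aligned}
P(\text{the block is ordered})&\ge1-C\sqrt\beta&&(\kappa>\kappa_W),\\
P(\text{the block is disordered})&\ge1-C\sqrt\beta&&(\kappa<\kappa_W).
\end{aligned}
\label{types}
\end{equation}

Now $\sqrt\beta=o(\eps)$ and $\delta$ is arbitrary. So Eqs.~(\ref{defGamma}) and~(\ref{types}), with (i), give the wall and flat fractions in (c) and (d). With (ii) they give $M_\phi=o(1)$, which completes (d). Wherever $p_W$ is differentiable, $-p_W'/2$ equals the wall fraction. Letting $\kappa\to\kappa_W$ from both sides completes (b).

\subsection{The reconstructed phase}

An ordered block may still contain many walls, so long range order needs a finer argument. Let $\kappa>\kappa_W$, so that $\kappa>\frac12$. By symmetry it suffices to treat $\sigma$.

Let $R$ be the least multiple of $\ell$ with $\eps R\ge\delta^{-1/6}$. For large $W$ we have $\eps R\le2\delta^{-1/6}$. The \emph{cell} with coordinates $(i,y)$ is the thin rectangle $[iR,(i+1)R]\times[y-1,y+1]$. It contains two rows of spins $\sigma$. The cells with even $y$ tile the lattice, and so do those with odd $y$. Call a cell \emph{faulty} if either
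\begin{enumerate}
\item[(1)] it has no flat plaquette, and $\sigma$ is not constant on it; or
\item[(2)] it has a flat plaquette, and at most $2\delta R$ walls of $\tau$ on each of its three horizontal lines.
\end{enumerate}

\begin{lemma}\label{faulty}
For large $W$ and $N$, we have $w(\mathrm{faulty})\le\zeta:=C\delta^{1/6}$.
\end{lemma}

\emph{Proof.} The dissemination of (1) has no flat plaquettes, so it contains at most $4^N$ configurations. Each has at least $N^2/2$ walls. As there are $N^2/2R$ cells and $Z_N\ge1$, this gives $\limsup_Nw\le K^R\le\exp(-\frac12\delta^{-1/6})$.

In the dissemination of (2), we have $F\ge N^2/2R$, and every horizontal line has at most $3\delta N$ walls of $\tau$. Call a flat plaquette $(x,y)$ \emph{attached} if $\tau(x,y)$ differs from $\tau(x-1,y)$ or from $\tau(x+1,y)$, or if the plaquette $(x-1,y)$ is flat too. Otherwise call it \emph{free}.

In passing from line $y$ to line $y+1$, each free plaquette creates a wall on its left. Only attached plaquettes destroy walls, at most two each. Around the torus as many walls are destroyed as created, so $F_{\rm free}\le2F_{\rm att}$. The factors $(\delta^{-1/6})^{F-N^2/2R}$ and $(\delta^{1/3})^{F_{\rm free}-2F_{\rm att}}$ are thus both at least one. Multiplying by them, we get
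\[
\eps^FK^B\le\delta^{N^2/12R}\,(\eps\delta^{1/6})^{F_{\rm free}}\,(\eps\delta^{-5/6})^{F_{\rm att}} .
\]

We sum the last two factors row by row. Given $\tau$ on line $y$, split the flat plaquettes of row $y$ into maximal runs of adjacent ones. The first plaquette of a run has weight $v_x=\eps\delta^{-5/6}$ at the at most $6\delta N$ positions $x$ next to a wall, and $v_x=\eps\delta^{1/6}$ elsewhere. So $\sum_xv_x\le7\eps N\delta^{1/6}$. Each further plaquette of the run has weight $\eps\delta^{-5/6}\le\frac12$. Allowing also for a completely flat row, the sum over the row is at most
\[
1+\prod_x(1+2v_x)\le2\exp(14\eps N\delta^{1/6}).
\]
A configuration is determined by its flat plaquettes, one line of $\tau$ and one line of $\sigma$. The total weight is therefore at most $8^N\delta^{N^2/12R}\exp(14\eps N^2\delta^{1/6})$. This gives $\limsup_Nw\le e^{56}\delta^{1/6}$. $\square$

Now fix a state. The bounds that follow from Eq.~(\ref{chess}) involve finitely many rectangles, so they hold in that state too. Call a cell \emph{perfect} if $\sigma$ is constant on it and all blocks that meet it are ordered.

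A cell that meets only ordered blocks satisfies the wall bound in (2), so it is perfect or faulty. By Eq.~(\ref{types}), a given cell is therefore perfect with probability at least $1-\zeta-CR\sqrt\beta$.

Two perfect cells that are nearest neighbors in the coordinates $(i,y)$ share a spin, and so carry the same value of $\sigma$. An imperfect neighbor of a perfect cell meets an ordered block. Either it meets only ordered blocks and is faulty, or by (iii) it meets a bad block. In both cases we call it \emph{defective}.

Suppose that the cells of $\sigma_u$ and $\sigma_v$ are perfect and that $\sigma_u\ne\sigma_v$. The two cells then lie in different clusters of perfect cells. The boundary of the first cluster, as seen from the second, consists of defective cells. It is connected if diagonal steps are allowed~\cite{Timar}. Either it is infinite, or it meets both horizontal half-lines that start from one of the two cells.

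In the finite case, take a path in this boundary from one half-line to the other. Replace each cell that is not faulty by a bad block that it meets, and erase loops. The result is a chain of distinct objects, say $j$ faulty cells and $k$ bad blocks.

We count such chains. A step between two cells has at most 8 choices, and a step to or from a block has at most $CR^2$. The path starts at most $C(j+k)$ cells along the half-line, and at most $CR$ blocks meet its first cell. So there are at most $C^{j+k}R^{5k}$ chains.

The objects belong to three tilings: even cells, odd cells and blocks. H\"older's inequality and Eq.~(\ref{chess}) bound the probability of a given chain by $(\zeta^j\beta^k)^{1/3}$. For small $\delta$ and large $W$ the sum over all chains converges. The same count shows that an infinite boundary has probability zero. Altogether,
\[
P(\sigma_u\ne\sigma_v)\le C\zeta^{1/3}+CR^5\beta^{1/3}.
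\]
The second term vanishes as $W\to\infty$, and the first is $C\delta^{1/18}$ with $\delta$ arbitrary. This proves (c).

For (e), take limit points of states as $\kappa\downarrow\kappa_W$ and as $\kappa\uparrow\kappa_W$. The interaction has finite range, so these are Gibbs measures at $\kappa_W$. Every bound behind (c) and (d) concerns the expectation of a local function, and so passes to the limit. The theorem is proved. $\square$

\section{Discussion}
\label{discussion}

In the phase diagram of BK, the boundary of the reconstructed phase at large $W$ is the line S-U. The theorem shows that this boundary is eventually first order, and that it approaches $K=1$ as $1-K\simeq0.5977/W$. No set of critical exponents, tri-critical Ising or otherwise, can describe the whole line. If the transition is continuous near S, it must change its order on the way. This agrees with the simulations of the $XY$-Ising model~\cite{HPV}.

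The mechanism can be read off from Lemma~\ref{mf}. The chain has its Ising critical point at $\Gamma/J=1$. The self-consistent field jumps from $\Gamma/J=0$ to $\Gamma/J\approx1.45$, so the surface skips that point.

BK saw the thermal exponent fall from $x_t=0.88$ on Q-S to about $0.72$ on S-U, with a further downward trend. A first order transition has the effective value $x_t=0$, so this drift may be the start of a crossover. That reading is only a suggestion.

The theorem has limits. We have not computed how large $W$ must be, and we say nothing about the line Q-S or the neighborhood of S. On the deconstructed side the order parameters are shown to be small, not exactly zero. This excludes a DOF phase with appreciable sublattice order at large $W$. We have not proved that the height fluctuations are bounded on one side and logarithmic on the other. That roughening takes place at the same point therefore still rests on the numerical work of BK.

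\section{Conclusions}

For large $W$, the extended BCSOS model reduces to two Ising chains in a self-consistent transverse field, with a controlled error. This gives its free energy to order $1/W$ for all $K\le1$. Chessboard estimates then show that, at every sufficiently large finite $W$, the 2$\times$2 reconstructed phase ends in a first order transition with coexisting phases. The location of the transition and the sizes of its jumps are asymptotically exact.

\end{document}
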